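# Interpolation by periods with arbitrary weights, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubashinskiy characterized the perforated discs in which the periods of closed $L^2$ forms fill exactly $\ell^2$. He left open the normalized problem and the case of higher dimensions. We give a metric criterion for every weight and every dimension $n\ge2$, for closed $(n-1)$-forms in $L^{n/(n-1)}$. It solves the normalized problem and contains his theorem as a special case. We also replace his exponential bound for the local number of holes by the sharp polynomial one.

## 1. Introduction

### 1.1. The problem

Let $n\ge2$ and $p=n/(n-1)$. We write $U(z,r)$ and $\bar U(z,r)$ for open and closed balls.

Let $B_0\subset\mathbb R^n$ be a nonempty closed set all of whose components are unbounded. Put $D=\mathbb R^n\setminus B_0$ and $\delta(x)=\operatorname{dist}(x,B_0)$. The *holes* $B_j\subset D$, $j\in J$, are pairwise disjoint continua of diameters $d_j>0$. Each compact subset of $D$ is assumed to meet only finitely many of them. Put
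$$J_0=J\cup\{0\},\quad d_0=\infty,\quad F=\bigcup_{j\in J_0}B_j,\quad \Omega=\mathbb R^n\setminus F,\quad \Delta_{jk}=\frac{\operatorname{dist}(B_j,B_k)}{\min(d_j,d_k)}.$$

Let $Z$ be the space of divergence-free fields in $L^p(\Omega;\mathbb R^n)$, that is, of closed $L^p$ forms of degree $n-1$. Let $\mathcal A$ be the class of Lipschitz functions with compact support in $D$ that are constant near each hole. Write $a(u)=(u|_{B_j})_{j\in J}$. The period, or flux, of $V\in Z$ around $B_j$ is
$$\operatorname{Per}_jV=-\int V\cdot\nabla u,\qquad u\in\mathcal A,\quad a(u)=\mathbf 1_{\{j\}}.$$
It does not depend on the choice of $u$.

A *weight* is a positive sequence $w=(w_j)_{j\in J}$. We call $\Omega$ **$w$-interpolating** if the map $V\mapsto(w_j^{-1/n}\operatorname{Per}_jV)_j$ has range exactly $\ell^p(J)$. Then $C_B$ denotes its norm, and $C_I$ is the least constant such that every unit vector has a preimage of norm at most $C_I$.

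### 1.2. Previous results

To my knowledge the best previous result is the following.

**Theorem (Dubashinskiy [D, §5.3, §6.2]).** *Let $n=2$, let $D$ be the unit disc, and let $w\equiv1$. Then $\Omega$ is $w$-interpolating if and only if:*

- **(a)** *for some $N$, each ball $U(z,\delta(z)/2)$ meets at most $N$ holes;*
- **(b)** *$\inf\{\Delta_{jk}:j,k\in J_0,\ j\ne k\}>0$;*
- **(c)** *for some $S$, each $j\in J$ is joined to $0$ by a chain $j=j_0,\dots,j_l=0$ with $l\le S$ and all $\Delta_{j_ij_{i+1}}\le S$.*

Here (b) combines his conditions of weak separation and bounded hyperbolic diameters. His proof gives $N\lesssim C_I^2\exp(C\,C_B^2)$.

In [D, §6.3] he poses the problem of *normalized* periods, where $w_j=\|\operatorname{Per}_j\|^n$. He also asks about higher dimensions, and explains that his arguments do not extend even to $(n-1)$-forms in $L^{n/(n-1)}$.

### 1.3. New results

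For $A\subset J$ put $B_A=\bigcup_{j\in A}B_j$ and $w(A)=\sum_{j\in A}w_j$. For $E\subset\mathbb R^n$ put
$$w[E]=\sum\{w_j:j\in J_0,\ B_j\cap E\neq\emptyset\},\qquad w_0=\infty.$$

**Rings.** A *ring* $\{r<|x-z|<R\}$ has *cost* $(\log (R/r))^{1-n}$. It *separates* two points if one lies in $\bar U(z,r)$ and the other lies outside $U(z,R)$. For finite $A\subset J$, let $\Lambda(A)$ be the infimum of the total cost of finite families of rings such that each pair in $B_A\times(F\setminus B_A)$ is separated by some ring of the family. This is a purely metric quantity, similar to a Hausdorff content.

**Cubes.** Dyadic cubes are half-open, $\ell(Q)$ is the side of $Q$, and $\lambda Q$ is the closed concentric dilate. Fix any points $z_j\in B_j$. Let $Q_j\ni z_j$ be the dyadic cube with $2d_j\le\ell(Q_j)<4d_j$.

A dyadic cube $Q$ is *free* if every $B_k$, $k\in J_0$, that meets $3Q$ has $d_k\le\ell(Q)/2$. In particular $3Q\subset D$. For free $P$, let $T(P)$ consist of the dyadic $Q\subset P$ such that all dyadic cubes between $Q$ and $P$, inclusive, are free. Put
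$$\nu(P)=\sum\{w_j:Q_j\in T(P)\}.$$
For $0<m\le\infty$, consider the testing condition
$$\sum_{Q\in T(P)}\nu(Q)^p\le C\,\nu(P)\quad\text{for all free }P\text{ with }w[3P]\le m. \tag{T$_m$}$$

**Theorem 1 (all weights).** *$\Omega$ is $w$-interpolating if and only if $(\mathrm T_m)$ holds for some $m>0$ and*
$$\Lambda(A)\asymp w(A)\quad\text{for all finite }A\subset J. \tag{R}$$
*In particular, the normalized periods fill exactly $\ell^p$ if and only if these conditions hold for $w_j=\Lambda(\{j\})$.*

If $\inf w_j>0$, then $(\mathrm T_m)$ is vacuous for small $m$. For bounded weights, (R) can be replaced by explicit conditions.

**Theorem 2 (bounded weights).** *Let $\sup_{j\in J}w_j<\infty$. Then $\Omega$ is $w$-interpolating if and only if $(\mathrm T_\infty)$ holds and there are $\varepsilon,C>0$ such that, with $\rho_j=\exp(\varepsilon w_j^{1-p})-1$:*

- **(S)** *$\Delta_{jk}\ge\rho_j$ for all $j\in J$ and $k\in J_0\setminus\{j\}$;*
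- **(L1)** *$w[U(z,\delta(z)/2)]\le C$ for all $z\in D$;*
- **(L2)** *$\sum\{w_k:k\in J,\ \operatorname{dist}(B_j,B_k)<\rho_jd_j\}\le Cw_j$ for all $j\in J$.*

*In that case $w_j\asymp\big(\inf_{k\ne j}\log(1+\Delta_{jk})\big)^{1-n}$.*

**Corollary 3.** *For every $n\ge2$ and every $D$ as above, the period sequences of $Z$ fill exactly $\ell^p$ if and only if (a), (b) and (c) hold.*

**Theorem 4 (sharp local finiteness).** *If $\Omega$ is $w$-interpolating and $b=\sup_j\|\operatorname{Per}_j\|^n<\infty$, then*
$$w[U(z,\delta(z)/2)]\le C_nC_I^n(1+b)^n.$$
*For $w\equiv1$ this gives*
$$N\le C_n\,C_I^n(1+C_B)^{n^2}. \tag{1}$$
*For all integers $m\ge K\ge4$ there is a configuration with $C_B^n\asymp K$ and $C_I^n\asymp m^n/K$ that attains (1) up to a factor depending only on $n$.*

Theorems 1, 2 and 4 are new already for the disc. Forms of other degrees are not treated here.

All statements are quantitative: implicit constants depend only on $n$ and the constants in the hypotheses. The symbol $C_n$ denotes constants depending only on $n$.

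### 1.4. Sources of the ideas

The dual formulation, and the use of maxima of test functions, come from [D]. Proposition 7 adapts Cheeger's inequality and Maz'ya's truncation [M]. The condition $(\mathrm T_m)$ is a localized form of the tree condition of Arcozzi, Rochberg and Sawyer [ARS]. Lemma 10 combines it with the idea of Wolff's inequality [HW] and with weak-type estimates of the kind used by Bonk and Saksman [BS].

Theorem 2 resembles the theorem of Bishop and Marshall–Sundberg on interpolating sequences for the Dirichlet space; see [C]. Quasi-additivity of capacity over Whitney covers is studied in [LS].

## 2. Reduction to capacity

Write $I(u)=\int|\nabla u|^n$. For finitely supported $a$ and finite $A\subset J$ put
$$\mathcal E(a)=\inf\{I(u):u\in\mathcal A,\ a(u)=a\},\qquad \operatorname{cap}(A)=\mathcal E(\mathbf 1_A),\qquad c_j=\operatorname{cap}(\{j\}).$$

We use three standard facts.

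- The gradients of two Lipschitz functions agree almost everywhere on the set where the functions agree.
- If $x\in B_k$ and $0<t\le d_k/2$, with $t$ finite, then $B_k\cap\bar U(x,t)$ contains a continuum through $x$ of diameter at least $t$.
- Suppose a Lipschitz function $u$ equals $0$ and $1$ on two continua whose distance is $\Delta$ times the smaller diameter. Then $I(u)\gtrsim\log(1+1/\Delta)$ and $I(u)\gtrsim\log^{1-n}(2+\Delta)$ [V, §7].

The last two facts give, for $j\in J$ and $k\in J_0\setminus\{j\}$,
$$c_j\gtrsim\log(1+1/\Delta_{jk}),\qquad c_j\gtrsim\log^{1-n}(2+\Delta_{jk}). \tag{2}$$
Fix $v_j\in\mathcal A$ with $0\le v_j\le1$, $a(v_j)=\mathbf 1_{\{j\}}$ and $I(v_j)\le2c_j$.

**Lemma 5.** *We have $\|\sum a_j\operatorname{Per}_j\|^n=\mathcal E(a)$. The set $\Omega$ is $w$-interpolating if and only if*
$$\mathcal E(a)\asymp\sum w_j|a_j|^n \tag{3}$$
*for all finitely supported $a$. The best lower and upper constants in (3) are $C_I^{-n}$ and $C_B^n$.*

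*Proof.* The space $Z$ is the annihilator of $X=\{\nabla\varphi:\varphi\in\operatorname{Lip}_c(\Omega)\}\subset L^n(\Omega;\mathbb R^n)$. The functions in $\mathcal A$ with given values $a$ form a coset $u+\operatorname{Lip}_c(\Omega)$. By Hahn–Banach, the norm of the functional is $\operatorname{dist}(\nabla u,X)=\mathcal E(a)^{1/n}$.

If the period map takes values in $\ell^p$, it is bounded by the closed graph theorem. A bounded operator is onto exactly when its adjoint is bounded below, with reciprocal constants. ∎

In particular, an interpolating weight must satisfy $w_j\asymp c_j=\|\operatorname{Per}_j\|^n$.

**Lemma 6.**

1. *Let $f_1,\dots,f_l:\mathbb R^n\to[0,1]$ be Lipschitz with compact support. Suppose each pair $(x,y)\in B_A\times(F\setminus B_A)$ has $\{f_i(x),f_i(y)\}=\{0,1\}$ for some $i$. Then $\operatorname{cap}(A)\le\sum I(f_i)$.*
2. *Let $f\in\operatorname{Lip}_c(D)$, $a_j=\max_{B_j}f$ and $o_j=\operatorname{osc}_{B_j}f$. Then $\mathcal E(a)\le2^n\big(I(f)+\sum c_jo_j^n\big)$.*

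*Proof.* First, $\mathcal E(a)\le I(u)$ for every compactly supported Lipschitz $u$ that equals $a_j$ on $B_j$ and $0$ on $B_0$. Indeed, take $u_0\in\mathcal A$ with the same values and put $\varphi=u-u_0$. Then $u_0+\operatorname{sgn}\varphi\,(|\varphi|-\eta)_+$ belongs to $\mathcal A$, and its gradient tends to $\nabla u$ in $L^n$ as $\eta\downarrow0$.

For part 1 take
$$u=\max_{x\in B_A}\ \min\{h:h\in\{f_1,1-f_1,\dots,f_l,1-f_l\},\ h(x)=1\}.$$
Only finitely many different minima occur. The function $u$ equals $1$ on $B_A$ and $0$ on $F\setminus B_A$. It is constant near infinity, hence zero there, and $|\nabla u|\le\max_i|\nabla f_i|$.

For part 2 take
$$u=f+\max_j\min\{(a_j-f)_+,\ o_jv_j\},$$
where $j$ runs over the holes meeting $\operatorname{supp}f$. Then $u=a_j$ on $B_j$, and $|\nabla u|\le|\nabla f|+\max_jo_j|\nabla v_j|$. ∎

The *potential* of a ring equals $1$ on the inner ball, equals $0$ outside the outer ball, and is linear in $\log|x-z|$ in between. Its energy is $|\mathbb S^{n-1}|$ times the cost. Hence
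$$\operatorname{cap}(A)\le C_n\Lambda(A). \tag{4}$$

We also use a **covering fact**. If $\operatorname{diam}E\le d$ and $t\ge t_0>0$, then finitely many rings of total cost at most
$$C(n,t_0)\log^{1-n}(1+t) \tag{5}$$
separate all pairs $x,y$ with $x\in E$ and $|x-y|\ge td$. For $t\ge3$, use one ring centred in $E$ with radii $d$ and $(t-1)d$. For $t<3$, use boundedly many rings with radii $td/3$ and $2td/3$ whose inner balls cover $E$.

**Proposition 7.** *$\Omega$ is $w$-interpolating if and only if $\operatorname{cap}(A)\asymp w(A)$ for all finite $A$.*

*Proof.* Necessity follows from (3). Conversely, the function $\max_j a_j^+v_j-\max_j a_j^-v_j$ shows that
$$\mathcal E(a)\le2^n\sum c_j|a_j|^n. \tag{6}$$
This gives the upper bound in (3).

For the lower bound, take $u\in\mathcal A$ and $a=a(u)$. We may assume $u\ge0$. Put $m(t)=w(\{j:a_j>t\})$.

Divide $(t,2t]$ into $L$ equal intervals. For one of them, $(s,s+t/L]$, the set $H=\{j:s<a_j\le s+t/L\}$ has $w(H)\le m(t)/L$. Apply Lemma 6(1) to $A=\{j:a_j>s+t/L\}$, using the function $\min(1,L(u-s)_+/t)$ and the functions $v_j$, $j\in H$. This gives
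$$m(2t)\le w(A)\le C(L/t)^n\int_{\{t<u\le2t\}}|\nabla u|^n+\frac CL\,m(t).$$
Choose $L\ge2^{n+1}C$, multiply by $(2t)^n$, and sum over $t\in2^{\mathbb Z}$. The sum $\sum t^nm(t)$ is finite and comparable to $\sum w_ja_j^n$. Absorbing the last term gives $\sum w_ja_j^n\lesssim I(u)$. ∎

## 3. Two necessary conditions

**Proposition 8.** *If $\Omega$ is $w$-interpolating, then $(\mathrm T_m)$ holds for every finite $m$.*

*Proof.* Let $P$ be free with $w[3P]\le m$ and $\nu(P)>0$. For $Q\in T(P)$ put $h_Q=\nu(Q)^{p-1}$. Let $X=\sum h_Q^n=\sum\nu(Q)^p$, which is a finite sum.

Choose $\varphi_Q:\mathbb R^n\to[0,1]$ equal to $1$ on $2Q$, supported in $3Q$, with $|\nabla\varphi_Q|\le2/\ell(Q)$. Put
$$f_j=\sum_{Q_j\subset Q\subset P}h_Q\varphi_Q,\qquad f=\max\{f_j:Q_j\in T(P)\}.$$
If $\hat Q$ is the parent of $Q$, then $3Q\subset2\hat Q$. So at almost every point at most one term of $f_j$ has nonzero gradient. Therefore $|\nabla f|\le\max_Qh_Q|\nabla\varphi_Q|$ and $I(f)\lesssim X$.

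Fix $j$ and a hole $B_k$ meeting $3P$. Let $Q$ be the smallest cube in the sum for $f_j$ such that $3Q$ meets $B_k$. Since $Q$ is free, $B_k\subset4Q$. So only the terms of $Q$ and its parent can be nonconstant on $B_k$. It follows that
$$\operatorname{osc}_{B_k}f\le2\max\{h_Q:3Q\cap B_k\ne\emptyset\},$$
and hence
$$\sum_kw_k(\operatorname{osc}_{B_k}f)^n\le2^n\sum_Qh_Q^n\,w[3Q]\le2^nmX.$$
Lemma 6(2) and (3) now give $\sum_jw_j(\max_{B_j}f)^n\lesssim(1+m)X$. By Hölder's inequality,
$$X=\sum_{j:\,Q_j\in T(P)}w_jf_j(z_j)\lesssim\nu(P)^{1/p}\big((1+m)X\big)^{1/n}.$$
Thus $X\lesssim(1+m)^{p-1}\nu(P)$. ∎

**Proof of the bound in Theorem 4.** Scale so that $\delta(z)=1$. Let $H$ be the finite set of holes meeting $\bar U(z,3/4)$. Put $t_k=\min(d_k,1)/2$ and $X=\sum_{k\in H}t_k^n$. We claim that
$$X\le C_n(1+b)^{n-1}. \tag{7}$$

Choose continua $E_k\subset B_k\cap U(z,2)$ with $\operatorname{diam}E_k\ge t_k$. Put
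$$y_k(x)=\min\big(v_k(x),(3-|x-z|)_+\big),\qquad \psi_k=\Big(t_ky_k-\max_{l\in H\setminus\{k\}}t_ly_l\Big)_+,$$
where an empty maximum is $0$. The sets $O_k=\{\psi_k>0\}$ are disjoint subsets of $U(z,3)$, and $\psi_k=t_k$ on $E_k$. On $O_k$ we have $|\nabla\psi_k|\le2\max_lt_l|\nabla y_l|$. Hence
$$\sum_k I(\psi_k)\le C_n(1+b)X.$$

For $h\in\operatorname{Lip}_c(\mathbb R^{n-1})$, Sobolev's inequality [GT, Theorem 7.10] gives
$$\|h\|_\infty^{n-1}\le C_n|\{h\ne0\}|^{1/n}\Big(\int|\nabla h|^n\Big)^{1/p}.$$
Apply this to $\psi_k$ on the hyperplanes orthogonal to a diameter of $E_k$, and integrate. Hölder's inequality gives $t_k^n\le C_n|O_k|^{1/n}I(\psi_k)^{1/p}$. Summing over $k$ gives $X\le C_n((1+b)X)^{1/p}$, which is (7).

Now take a $4$-Lipschitz function $f:\mathbb R^n\to[0,1]$ equal to $1$ on $U(z,1/2)$ and supported in $\bar U(z,3/4)$. Its oscillation on $B_k$ is at most $8t_k$ for $k\in H$, and zero otherwise. Lemmas 5 and 6(2) give
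$$w[U(z,1/2)]\le C_nC_I^n(1+bX)\le C_nC_I^n(1+b)^n.$$
If $w\equiv1$, then $b\le C_B^n$, and (1) follows. Sharpness is proved in §8. ∎

## 4. A weak-type inequality on trees

Let $u$ be Lipschitz with compact support, and let $u_Q$ be its mean over $Q$. With $\mathcal M$ the Hardy–Littlewood maximal operator, put
$$q=n-\tfrac12,\qquad G=(\mathcal M|\nabla u|^q)^{1/q},\qquad g(Q)=\ell(Q)\inf_QG.$$
Since $q<n$, we have $\int G^n\lesssim I(u)$.

**Lemma 9.** *Let $\lambda\ge1$.*

1. *$|Q|^{-1}\int_{\lambda Q}|u-u_Q|\le C(n,\lambda)\,g(Q)$.*
2. *If $u=a$ on $B_k$, the set $B_k$ meets $\lambda Q$, and $d_k\ge\ell(Q)/\lambda$, then $|u_Q-a|\le C(n,\lambda)\,g(Q)$.*

*Proof.* Part 1 is Poincaré's inequality.

For part 2, let $\ell(Q)=1$ and $R=(\lambda+1)Q$. The set $B_k\cap R$ contains a continuum of diameter at least $1/(2\lambda)$. Lifting length from its projection onto a diameter gives a probability measure $\sigma$ on it with $\sigma(U(y,r))\lesssim r$. By Fubini, $\|\sigma(U(\cdot,r))\|_{q'}\lesssim r^{1/q+n/q'}$.

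Integrate the standard estimate $|u(x)-u_R|\lesssim\int_R|x-y|^{1-n}|\nabla u(y)|\,dy$ against $\sigma$, and split the kernel dyadically. We get
$$|a-u_R|\lesssim\|\nabla u\|_{L^q(R)}\sum_{r\in2^{\mathbb Z},\ r\lesssim1}r^{1-(n-1)/q}\lesssim g(Q),$$
because $q>n-1$. Part 1 finishes the proof. ∎

A *tree* $T$ is a family of dyadic subcubes of a cube $P_T\in T$ that contains, with each $Q$, all dyadic cubes between $Q$ and $P_T$.

**Lemma 10.** *Consider trees no two of which have a common member. In each tree $T$, mark finitely many cubes $Q_\alpha$, repetitions allowed, with masses $\mu_\alpha>0$. For $Q\in T$ let $\mu(Q)$ be the total mass of the marks of $T$ inside $Q$. Suppose that*
$$\sum_{Q\in T,\ Q\subset P}\mu(Q)^p\le C_0\,\mu(P)\quad\text{for all }T\text{ and all }P\in T.$$
*Then the marks satisfying $\sum_{Q_\alpha\subset Q\subset P_T}g(Q)\ge t$ have total mass, over all the trees, at most $C(n,C_0)\,t^{-n}I(u)$.*

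*Proof.* Take any finite set of marks, of total mass $m$, and define $\mu'(Q)$ using only these marks. Fix $T$ and $0<s<1$. Applying the hypothesis to the maximal cubes with $\mu'(Q)>s\mu(Q)$ gives
$$\sum_{Q\in T:\ \mu'(Q)>s\mu(Q)}\mu(Q)^p\le C_0\,\mu'(P_T)/s.$$
Integrating against $ps^{p-1}ds$ gives
$$\sum_{Q\in T}\mu'(Q)^p\le nC_0\,\mu'(P_T). \tag{8}$$

Put $H=\sum_Q\mu'(Q)\ell(Q)^{1-n}\mathbf 1_Q$, summed over all the trees. We use $(\sum x_i)^p\le p\sum_ix_i(\sum_{l\ge i}x_l)^{p-1}$ and the subadditivity of $x^{p-1}$, where $p-1=1/(n-1)\le1$. They give
$$\int H^p\le p\sum_{Q\subset Q'}\mu'(Q)\,\mu'(Q')^{p-1}\,\frac{\ell(Q)}{\ell(Q')}.$$
For $R\in T$, summing by generations gives $\sum_{Q\in T,\,Q\subset R}\mu'(Q)\ell(Q)\le2\mu'(R)\ell(R)$. By (8), pairs $Q\subset Q'$ in the same tree therefore contribute at most $2nC_0m$ to the double sum.

If $Q\in T$ and $Q'\notin T$, then $Q'\supsetneq P_T$. Also $\mu'(Q')^{p-1}\le C_0$ by the hypothesis. So these pairs contribute at most $2C_0\sum_T\mu'(P_T)=2C_0m$.

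Thus $\int H^p\lesssim m$. If the chosen marks satisfy the inequality in the statement, then
$$tm\le\sum_Q\mu'(Q)g(Q)\le\int HG\lesssim m^{1/p}I(u)^{1/n}.$$
This proves the lemma. ∎

Taking one-cube trees with unit masses gives
$$\#\{Q:g(Q)\ge t\}\lesssim t^{-n}I(u). \tag{9}$$

## 5. The stopping lemma

Fix $M\in(0,\infty]$. Call a dyadic cube $Q$

- *light* if it is free and $w[3Q]\le M$;
- *thick* if $11Q$ meets some $B_k$, $k\in J_0$, with $d_k>\ell(Q)/2$, or if $w[11Q]>M$.

A cube that is not light is thick.

For $0\le v\in\operatorname{Lip}_c(\Omega)$ we have the qualitative bound
$$\#\{Q:11Q\cap F\ne\emptyset,\ v_Q>s\}=O_v(\log(2+1/s)), \tag{10}$$
and this set is empty for large $s$. Indeed, such cubes meet $\operatorname{supp}v$, have sides bounded below, and have volume less than $\|v\|_1/s$.

In this section we assume the following.

**(H)** We have $c_j\lesssim w_j$, condition $(\mathrm T_M)$ holds, and for all $0\le v\in\operatorname{Lip}_c(\Omega)$ and $s>0$,
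$$\#\{Q\text{ thick}:v_Q>s\}\lesssim s^{-n}I(v). \tag{11}$$

Fix a finite set $A$ and $u\in\mathcal A$ with $0\le u\le1$ and $a(u)=\mathbf 1_A$. Put $v=\min(u,1-u)\in\operatorname{Lip}_c(\Omega)$. Since $|\nabla v|=|\nabla u|$, the two functions have the same $g$.

By Lemma 9 there is $\beta=\beta(n)$ with the following two properties. First, $u_Q\le\beta g(Q)$ whenever $3Q$ meets $B_0$. Second,
$$\frac1{|R|}\int_R|h-h_Q|\le\beta g(Q)\qquad\text{for } h\in\{u,v\},\ R\subset11Q,\ \ell(R)\ge\ell(Q)/2. \tag{12}$$

Put $\theta=1/20$. Let $\mathcal X$ consist of the cubes with $\beta g(Q)>\theta$ and the thick cubes with $v_Q>\theta$.

**Lemma 11.** *There are a finite set $Y\subset J$ and integers $L_k\ge1$, $k\in Y$, with the following properties.*

1. *Suppose $x\in F\cap Q^*$, $|u_{Q^*}-\frac12|\le\theta$, and no $Q\in\mathcal X$ satisfies $x\in Q\subset Q^*$. Then some $k\in Y$ has $|x-z_k|\le14\sqrt n\,d_k$ and $2^{L_k}d_k\le\ell(Q^*)$.*
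2. *$\#\mathcal X+w(Y)+\sum_{k\in Y}L_k^{1-n}\lesssim I(u)$.*

*Proof.* Put $k$ in $Y$ if $v_{Q_k}\le3\theta$ and there is $R\supset Q_k$ with $v_R\ge7\theta$ such that all cubes between $Q_k$ and $R$, inclusive, are light. Let $R_k$ be the smallest such $R$. Let $\sigma_k$ be the chain of cubes from $Q_k$ to $R_k$, and put $L_k=\#\sigma_k$. By (10) there are finitely many possible cubes $R_k$. Each meets finitely many holes, so $Y$ is finite.

*Proof of part 1.* Since $v=\frac12-|u-\frac12|$, (12) gives $v_{Q^*}\ge8\theta$. So $Q^*$ is not thick. Small cubes containing $x$ are thick. Let $Q'$ be the largest thick cube with $x\in Q'\subset Q^*$, and let $Q''\subset Q^*$ be its parent.

We have $w[11Q']\le w[11Q^*]\le M$. Hence $11Q'$ meets some $B_k$ with $d_k>\ell(Q')/2$. Since $Q''$ is not thick, $d_k\le\ell(Q')$. Thus $k\in J$ and $\ell(Q_k)=\ell(Q'')$. The point $z_k$ is within $3\ell(Q'')$ of $Q'$ in the maximum norm, and $|x-z_k|\le14\sqrt n\,d_k$.

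For $Q''\subset Q\subset Q^*$, let $R(Q)\ni z_k$ be the dyadic cube of the same size as $Q$. Then $3R(Q)\subset11Q$. Since $Q$ is not thick, $R(Q)$ is light. By (12),
$$v_{Q_k}\le v_{Q''}+\theta\le v_{Q'}+2\theta\le3\theta,\qquad v_{R(Q^*)}\ge7\theta.$$
So $k\in Y$ and $2^{L_k}d_k\le\ell(R_k)\le\ell(Q^*)$.

*Proof of part 2.* The bound $\#\mathcal X\lesssim I(u)$ follows from (9) and (11).

Every cube has an ancestor that is not free. So the light cubes are partitioned into trees $T(P)$, where $P$ is light and its parent $\hat P$ is not. In particular $\hat P$ is thick. By $(\mathrm T_M)$ we have $\nu(P)\lesssim1$. So the $k\in Y$ whose tree has $\hat P\in\mathcal X$ have total weight $\lesssim\#\mathcal X$.

If $\hat P\notin\mathcal X$, then $v_P\le2\theta$. Each $k\in Y$ with $Q_k\in T(P)$ then satisfies
$$5\theta\le v_{R_k}-v_P\le\beta\sum_{Q_k\subset Q\subset P}g(Q).$$
Lemma 10, with the marks $Q_j$ and masses $w_j$, bounds the total weight of these $k$. Hence $w(Y)\lesssim I(u)$.

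It remains to bound $\sum L_k^{1-n}$ over $Y'=\{k\in Y:L_k^{1-n}>C_1w_k\}$, for a large constant $C_1$. Suppose that distinct $k,l\in Y'$, with $L_k\ge L_l$, have a common cube $R\in\sigma_k\cap\sigma_l$. Then $z_k,z_l\in R$ and $d_k,d_l\ge2^{-L_k-1}\ell(R)$. So $\Delta_{kl}\le2^{L_k+1}\sqrt n$, and (2) gives $L_k^{1-n}\lesssim c_k\lesssim w_k$. This is impossible if $C_1$ is large.

The chains $\sigma_k$, $k\in Y'$, are therefore trees without common members. Mark $Q_k\in\sigma_k$ with mass $L_k^{1-n}$. The hypothesis of Lemma 10 holds with $C_0=1$, and $\beta\sum_{Q\in\sigma_k}g(Q)\ge4\theta$. Hence $\sum_{k\in Y'}L_k^{1-n}\lesssim I(u)$. ∎

## 6. Proof of Theorem 1

**Proposition 12.** *Let $\Phi$ be either $\operatorname{cap}$ or $\Lambda$. Suppose that $\Phi(A)\asymp w(A)$ for all finite $A$, and that $(\mathrm T_m)$ holds for some $m>0$. Then $\Lambda(A)\lesssim\operatorname{cap}(A)$ for all finite $A$.*

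This implies Theorem 1. If $\Omega$ is $w$-interpolating, Propositions 7 and 8 allow us to take $\Phi=\operatorname{cap}$, and together with (4) we obtain (R). Conversely, (R) and $(\mathrm T_m)$ allow us to take $\Phi=\Lambda$. Then $\operatorname{cap}(A)\asymp w(A)$, and Proposition 7 applies. The statement on normalized periods follows because every interpolating weight is comparable to both $c_j$ and $\Lambda(\{j\})$.

*Proof of Proposition 12.* We may assume $m<\infty$. By (4), $c_j\lesssim w_j$. Steps 1–3 verify the rest of (H) for a suitable finite $M$.

**Step 1: a shell inequality.** Put $\operatorname{Sh}(z,r,R)=\bar U(z,R)\setminus\bar U(z,r)$. There is $K\ge1$ such that
$$w[\bar U(z,r)]\le K\big((\log (R/r))^{1-n}+w[\operatorname{Sh}(z,r,R)]\big). \tag{13}$$

If $\bar U(z,R)$ meets $B_0$, the right side is infinite. Otherwise let $A$ and $H$ be the sets of holes meeting the inner ball and the shell, respectively. Holes are connected. So the ring with radii $r,R$ separates every pair in $B_A\times(F\setminus B_A)$ with neither point in $B_H$.

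It follows that $\Phi(A)\lesssim(\log (R/r))^{1-n}+\sum_{k\in H}\Phi(\{k\})$. For $\Lambda$ this holds by definition, and for $\operatorname{cap}$ by Lemma 6(1). This proves (13).

**Step 2: $(\mathrm T_M)$ holds for every finite $M$.** Let $P$ be free with $w[3P]\le M$. Let $Q\in T(P)$ have side $2^{-L}\ell(P)$, and take $z\in Q$. Using the ancestor of $Q$ with side in $[t,2t)$, we see that
$$\text{if }\ell(Q)\le t\le\ell(P)\text{ and }B_k\text{ meets }\bar U(z,t),\text{ then }d_k<t. \tag{14}$$

Choose $\lambda\ge2$ with $K(\log\lambda)^{1-n}\le m/2$. Put $r_i=2\sqrt n\,\ell(Q)(2\lambda)^i$ for $0\le i\le 2KM/m$. Fix $L$ so large that all $\lambda r_i\le\ell(P)$.

The shells $\operatorname{Sh}(z,r_i,\lambda r_i)$ lie in $3P$, and by (14) no hole meets two of them. So one of them has weight at most $m/(2K)$. Since $3Q\subset\bar U(z,r_0)$, (13) gives $w[3Q]\le m$.

Thus $(\mathrm T_m)$ applies to all cubes of generation $L$ in $T(P)$. Each earlier generation contributes at most $M^{p-1}\nu(P)$ to the testing sum. This proves $(\mathrm T_M)$.

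**Step 3: (11) holds for a suitable finite $M$.** Let $N$ be a large power of two. Let $Q$ be a thick cube with centre $z$, and use units in which $\ell(Q)=1$. Put $h=1/N$ and $r_i=6\sqrt n+2ih$ for $0\le i\le N$. We claim that, for suitable $M=M(N)$, one of the following holds:

- (α) $\bar U(z,r_N)$ meets some $B_k$ with $d_k\ge h$;
- (β) $\bar U(z,r_N)$ meets at least $N/(4n)$ thick cubes of side $h$.

Suppose (α) fails. Put $m_i=w[\bar U(z,r_i)]<\infty$ and $S_i=\operatorname{Sh}(z,r_i+h,r_{i+1})$. Then $m_0>M$, since $Q$ is thick. Also
$$m_{i+1}\ge m_i+w[S_i],\qquad m_i\le K\big(C_nN^{n-1}+w[S_i]\big),$$
the second inequality by (13). Take $M=2KC_nN^{n-1}$. Then
$$w[S_i]\ge\frac{m_i}{2K}\ge\frac M{2K}\Big(1+\frac1{2K}\Big)^i.$$
Each $S_i$ meets $O(N^n)$ dyadic cubes of side $h$. If $N$ is large in terms of $K$ and $n$, every $S_i$ with $N/2\le i<N$ therefore meets such a cube $R$ with $w[R]>M$. This cube is thick, and it meets at most $2n$ of the shells. So (β) holds.

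Now let $\tau(s)$ be the left side of (11), and form $g$ from $v$. Suppose that $Q$ is thick, $v_Q>2s$ and $g(Q)<\eta s$, where $\eta=\eta(n,N)$ is small. Lemma 9(2) excludes (α). By Lemma 9(1), all the cubes $R$ in (β) have $v_R>s$. Each $R$ arises in this way from at most $C_n$ cubes $Q$. Together with (9), this gives
$$\tau(2s)\le\frac{C_n}N\,\tau(s)+C(n,N)\,s^{-n}I(v).$$
Fix $N$ so that also $C_n/N\le2^{-n-1}$. By (10), $\sup_ss^n\tau(s)$ is finite. Multiplying by $(2s)^n$, taking suprema and absorbing proves (11).

**Step 4: construction of the rings.** Take $u,\mathcal X,Y$ as in §5. By (5) we can choose:

- for each $Q\in\mathcal X$, rings of cost $O(1)$ separating all pairs with $x\in Q$ and $|x-y|\ge\ell(Q)/2$;
- for each $k\in Y$, rings of cost $O(L_k^{1-n})$ separating all pairs with $|x-z_k|\le14\sqrt n\,d_k$ and $|x-y|\ge2^{L_k-1}d_k$.

By Lemma 11(2), the total cost is $\lesssim I(u)$.

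Let $x\in B_A$ and $y\in F\setminus B_A$. Consider the dyadic cubes of side less than $2|x-y|$ that contain $x$ or $y$. If one of them is in $\mathcal X$, a ring of the first kind separates $x$ and $y$.

Otherwise, list the cubes containing $x$ in increasing order, followed by those containing $y$ in decreasing order. Along this list $u_Q$ goes from $1$ to $0$, in steps of at most $\theta$ by (12). So some cube $Q^*$ in the list has $|u_{Q^*}-\frac12|\le\theta$. Apply Lemma 11(1) to a point of $\{x,y\}\cap Q^*$. It shows that a ring of the second kind separates $x$ and $y$.

Thus $\Lambda(A)\lesssim I(u)$. Take the infimum over $u$. ∎

## 7. Bounded weights

Covering by balls of radius $r/2$ shows that (L1) implies
$$w\big[\{x\in\bar U(z,\lambda r):\delta(x)\ge r\}\big]\le C(\lambda)\qquad\text{for all }z,r,\lambda. \tag{15}$$
Note also that $\inf_j\rho_j>0$ when $w$ is bounded, and that $\log^{1-n}(1+\rho_j)=\varepsilon^{1-n}w_j$.

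### Proof of Theorem 2

**Sufficiency.** Fix $j$. By (5), rings of cost $O(w_j)$ separate $B_j$ from all points at distance at least $\rho_jd_j/2$ from it. By (S), this deals with $B_0$ and with all but finitely many holes $B_k$.

For each remaining $k\ne j$, apply (5) to the smaller of $B_j$ and $B_k$, with $t=\rho_k\le\Delta_{jk}$. This separates the two holes at cost $O(w_k)$. By (4) and (L2), $c_j\lesssim\Lambda(\{j\})\lesssim w_j$.

Take $M=\infty$ in §5. Then (11) follows from Lemma 9(2) and (9), so (H) holds. Let $A,u,\mathcal X,Y$ be as there.

For $j\in A$, consider the cubes $Q\ni z_j$ with $\ell(Q)<2\delta(z_j)$. If one of them belongs to $\mathcal X$, charge $j$ to it. By (15), each cube receives weight $O(1)$.

Otherwise $u_Q$ varies along these cubes in steps of at most $\theta$. It equals $1$ on the small ones. It is at most $\theta$ on the largest one, whose triple meets $B_0$. Lemma 11(1) then gives $k\in Y$ with $|z_j-z_k|\le14\sqrt n\,d_k$ and $\delta(z_j)>d_k$. Charge $j$ to $k$.

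If $\rho_k>14\sqrt n$, then $k$ receives weight $O(w_k)$ by (L2). If not, then $w_k\gtrsim1$, and the same bound follows from (15). Hence
$$w(A)\lesssim\#\mathcal X+w(Y)\lesssim I(u).$$
Together with (6), this gives $\operatorname{cap}(A)\asymp w(A)$. Now apply Proposition 7.

**Necessity.** Since $c_j\asymp w_j$ is bounded, Theorem 4 gives (L1).

For free $P$, (15) gives $w[2P]\le M$ with a fixed finite $M$. Thus $\nu(P)\le M$, and each child $Q$ of $P$ has $w[3Q]\le M$. Proposition 8, applied to the free children, gives $(\mathrm T_\infty)$.

By the first bound in (2), the $\Delta_{jk}$ are bounded below. The second bound then gives $\varepsilon_0>0$ such that
$$\Delta_{jk}\ge e^{t_j}-1,\qquad t_j=\varepsilon_0w_j^{1-p}. \tag{16}$$
Take $\varepsilon=\varepsilon_0/4$. By convexity $\Delta_{jk}\ge4\rho_j$, which gives (S).

If $t_j\le4$, then $w_j\gtrsim1$. In this case (L2) follows from (15), because $\delta\ge3\rho_jd_j$ on the $\rho_jd_j$-neighbourhood of $B_j$.

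If $t_j>4$, let $f$ be the potential of the ring about $z_j$ with radii $e^{t_j/4}d_j$ and $e^{t_j/2}d_j$. It equals $1$ on the $\rho_jd_j$-neighbourhood of $B_j$. By (16), its support lies in $U(z_j,\delta(z_j)/2)$ and meets only holes with $d_k\le d_j$. So $\operatorname{osc}_{B_k}f\le4/t_j$. By Lemma 6(2), (3) and (L1), the sum in (L2) is $\lesssim t_j^{1-n}+t_j^{-n}\lesssim w_j$.

**The formula for $w_j$.** Let $L\ge0$ be least such that the cube $Q\supset Q_j$ of side $2^L\ell(Q_j)$ is not free. By $(\mathrm T_\infty)$ and (8), applied to the single mark $Q_j$, we have $Lw_j^p\lesssim w_j$. Since $Q$ is not free, there is $\pi(j)\in J_0$ with
$$d_{\pi(j)}>\ell(Q_j)/2\ge d_j,\qquad \log(1+\Delta_{j\pi(j)})\lesssim1+L\lesssim w_j^{1-p}. \tag{17}$$
Together with (S), this proves the formula. ∎

### Proof of Corollary 3

Let $w\equiv1$. By (15), conditions (a) and (b) together are equivalent to (S), (L1) and (L2) holding for some $\varepsilon>0$.

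Suppose $\Omega$ is $w$-interpolating. Fix $j$, and put $j_i=\pi^i(j)$ until $0$ is reached. By (17), the $\Delta_{j_ij_{i+1}}$ are bounded, and $\ell(Q_{j_i})$ at least doubles at each step. Hence $B_{j_i}\subset\bar U(z_j,S'd_{j_i})$ with a fixed $S'$.

By (a), there is $i\le N$ such that either $j_i=0$ or $S'd_{j_i}\ge\delta(z_j)/2$. In the second case $\Delta_{j_i0}\le3S'$. This proves (c).

Conversely, assume (a), (b) and (c). Let $Q_j\in T(P)$, and take the chain given by (c). Put $t_i=(2+4S)^i\ell(Q_j)$. By (14) and induction, $B_{j_i}\subset\bar U(z_j,t_i)$ as long as $t_i\le\ell(P)$. Since $B_0$ is unbounded, $\ell(P)<(2+4S)^S\ell(Q_j)$.

So only boundedly many generations of $T(P)$ carry mass. Also $\nu(P)\lesssim1$ by (15). Hence $(\mathrm T_\infty)$ holds, and Theorem 2 applies. ∎

## 8. Sharpness

### The bound (1) is attained

Let $m\ge K\ge4$, $s=1/(mK)$, $D=(-1,1)^n$ and $w\equiv1$. As holes take the segments
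$$\Big[\frac{i-1}m+s,\ \frac{\min(i+1,m)}m-s\Big]\times\{s\xi\},$$
where $\xi\in\mathbb Z^{n-1}$, $|s\xi|_\infty\le\frac12$, $0\le i\le m$ and $i\equiv\xi_1\pmod2$. The ball $U(0,1/2)$ meets $\gtrsim m^nK^{n-1}$ of them.

The function $(1-\operatorname{dist}(\cdot,B_j)/s)_+$ shows that $c_j\lesssim K$. By (6), $C_B^n\lesssim K$.

Now let $u\in\mathcal A$. Take two occupied lines with indices $\xi$ and $\xi\pm e_1$. Together they carry one segment for each $i=0,\dots,m$. Let $a_i$ be the value of $u$ on it. Let $\Theta$ be the product of $\mathbb R$ with the cube of side $6s$ centred at $s\xi$.

Consecutive segments run side by side, at distance $s$, over a length at least $Ks/2$. Morrey's inequality on the cross-sections of $\Theta$ gives
$$K\sum_{i<m}|a_i-a_{i+1}|^n\lesssim\int_\Theta|\nabla u|^n.$$
Next apply the estimate in the proof of Lemma 9(2), in the cube of side $6s$ centred at $(1,s\xi)$, to the last segment and to $B_0$. It gives $|a_m|^n\lesssim\int_\Theta|\nabla u|^n$. By Hölder's inequality,
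$$\sum_i|a_i|^n\lesssim m\Big(1+\frac{m^{n-1}}K\Big)\int_\Theta|\nabla u|^n\lesssim\frac{m^n}K\int_\Theta|\nabla u|^n.$$
The tubes $\Theta$ have bounded overlap, so $C_I^n\lesssim m^n/K$.

Therefore $C_I^n(1+C_B)^{n^2}\lesssim m^nK^{n-1}\lesssim N$. By (1), all these estimates are two-sided. This completes the proof of Theorem 4. ∎

### Condition (R) alone does not control $C_I$

Let $D=U(0,1)$ and $r_i=\exp(-\gamma2^{i(p-1)})$. Choose $\gamma=\gamma(n)$ so large that $r_1\le1/100$ and $r_{i+1}\le r_i/100$. As holes take the $2^m$ closed balls of radius $r_{m+1}$ centred at $\sum_{i=1}^m\sigma_ir_ie_1$, $\sigma\in\{0,1\}^m$. Let $w\equiv2^{-m}$.

For $1\le i\le m$, surround each of the $2^i$ points $\sum_{l\le i}\sigma_lr_le_1$ by the ring with radii $2r_{i+1}$ and $r_i/4$. Its cost is $\asymp2^{-i}$. All these rings are pairwise disjoint and miss $F$.

The rings of level $m$ give $\Lambda(A)\lesssim w(A)$. The sum of all the ring potentials, divided by $m$, gives $\operatorname{cap}(J)\lesssim m^{1-n}$. Since $w(J)=1$, we get $C_I^n\gtrsim m^{n-1}$.

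Nevertheless $\Lambda(A)\gtrsim w(A)$ uniformly in $m$. Let $\mu$ spread mass $2^{-m}$ uniformly over each hole. By construction, $\mu(\bar U(z,r))\lesssim\log^{1-n}(1/r)$ for $r<1/2$.

Consider a separating family for $A$ of total cost $\kappa$. Since $w(A)\le1$, we may assume that $\kappa$ is small. Keep only the rings that separate some two points of $\bar D$. Such a ring, of cost $L^{1-n}$, has inner radius at most $4e^{-L}$.

The inner radii thus sum to $O(\kappa)$, so some point of $\partial D$ lies in no inner ball. The inner balls must then cover $B_A$, and $w(A)=\mu(B_A)\lesssim\kappa$. So (R) holds with constants independent of $m$, while $C_I\to\infty$.
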